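\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the fractal Strichartz estimate]
{A short proof of the fractal Strichartz estimate for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the sharp fractal Strichartz estimate of Cho, Ham and Lee in $\R^{3+1}$, and of their estimates in higher dimensions. It rests on the energy identity on light cones and a $TT^*$ argument, and uses no wave packets or angular decomposition.
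\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the solution in $\R^n\times\R$ of the Cauchy problem
\begin{equation}\label{wveq}
\begin{cases}
\partial_t^2u-\Delta u=0,\\
u(x,0)=f,\quad \partial_tu(x,0)=g,
\end{cases}
\end{equation}
with Schwartz data. The classical estimate of Strichartz \cite{St} says that, for $n\ge2$,
\begin{equation}\label{stri}
\|u\|_{L^{\frac{2(n+1)}{n-1}}(\R^{n+1})}\lesssim \|f\|_{\dot H^{1/2}}+\|g\|_{\dot H^{-1/2}}.
\end{equation}
This note concerns its analogue for the following class of measures.

\begin{defn}
Let $0<\alpha\le n+1$. A compactly supported positive Borel measure $\mu$ on $\R^{n+1}$ is called $\alpha$-dimensional if
\[
\langle\mu\rangle_\alpha:=\sup_{z\in\R^{n+1},\,r>0}r^{-\alpha}\mu(B(z,r))<\infty .
\]
\end{defn}

Bounds for $u$ in $L^q(d\mu)$ were obtained by Wolff \cite{W1} for $n=2$ and by Oberlin \cite{Ob} for $n\ge3$. The sharp regularity was found by Erdo\u{g}an \cite{Er} for $n=2$ and by Cho, Ham and Lee \cite{CHL} for $n=3$. To state the latter result, put
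\begin{equation}\label{exponent}
s(\alpha,q)=\begin{cases}
\max\{\frac32-\frac\alpha q,\ 1\}, &\text{if } 0<\alpha\le1,\\[2pt]
\max\{\frac32-\frac\alpha q,\ 1+\frac{1-\alpha}{2q},\ \frac{5-\alpha}4\}, &\text{if } 1<\alpha\le3,\\[2pt]
\max\{\frac32-\frac\alpha q,\ 1+\frac{2-\alpha}{q},\ \frac{4-\alpha}2\}, &\text{if } 3<\alpha\le4.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{CHL}}]\label{wave}
Let $n=3$, $0<\alpha\le4$, $1\le q\le\infty$ and
\begin{equation}\label{scon}
s>s(\alpha,\max\{q,2\}).
\end{equation}
If $\mu$ is $\alpha$-dimensional and $u$ solves \eqref{wveq}, then
\begin{equation}\label{fstri}
\|u\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{1/q}\big(\|f\|_{H^s}+\|g\|_{H^{s-1}}\big),
\end{equation}
where $C$ depends only on $\alpha,q,s$ and an upper bound for the diameter of $\supp\mu$.
\end{theorem}

The dependence on the diameter is implicit in \cite{CHL}, where $\mu$ is reduced to the unit ball. It cannot be dropped, as one sees from $q=2$ and Lebesgue measure on large balls. Examples showing that $s(\alpha,q)$ cannot be lowered are given in \cite[Proposition 1.5]{CHL}.

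Our purpose is to give a short proof of Theorem \ref{wave}. As usual, it is enough to treat one dyadic frequency. We write $D=\sqrt{-\Delta}$.

\begin{theorem}\label{dyadic}
Let $n,\alpha,q,s$ be as in Theorem \ref{wave}. Suppose that $\mu$ is $\alpha$-dimensional with support of diameter at most $1$, that $R\ge1$, and that $\widehat f$ is supported in $\{R/2\le|\xi|\le2R\}$. Then
\begin{equation}\label{frac}
\|e^{itD}f\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{1/q}R^s\|f\|_2 ,
\end{equation}
with $C$ independent of $\mu$, $R$ and $f$.
\end{theorem}

\begin{rmk}
In \cite[Theorem 1.3]{CHL} this is stated for functions with Fourier support in the unit neighborhood of the cone. That form follows from \eqref{frac} and Minkowski's inequality, on slicing the neighborhood into the surfaces $\xi_{n+1}=|\xi|+h$, $|h|\le2$.
\end{rmk}

The proof in \cite{CHL} goes through a bilinear estimate. It uses the wave packet decomposition and the combinatorial $L^2$ estimate behind Wolff's bilinear cone theorem \cite{W2}, followed by induction on scales, a Whitney decomposition and Lorentz rescaling. Later work on $q=2$ by Harris \cite{Ha} and by Du, Harris and Li \cite{DHL} uses polynomial partitioning and decoupling, and gives better exponents for $n\ge4$. We recover the higher dimensional exponents of \cite{CHL} (Theorem \ref{general}), but not these later improvements.

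Here is an outline for $n=3$, $q=2$ and $1<\alpha\le3$. Rescale so that $u$ has frequency and energy about one, and the measure, now called $\nu$, lives in a ball of radius $R$. We want $\int|u|^2d\nu\lesssim R^{(\alpha-1)/2+\epsilon}$. At distance $R$ the $TT^*$ kernel has size $R^{-1}$ and is concentrated near the light cone. So, up to a short range term which is removed by iteration,
\[
\Big(\int|u|^2d\nu\Big)^2\lesssim R^{-1}\int H\,d\nu ,
\]
where $H(z_0)$ is the mass of $|u|^2d\nu$ near the light cone with vertex $z_0$. The energy identity and its dual show that the part of $u$ passing at distance $R/\rho$ from $z_0$ contributes to $H(z_0)$ at most $\rho^{\alpha-1}$ times its energy. By finite speed of propagation, the integral of that energy against $d\nu(z_0)$ is $O(R^\alpha\rho^{1-\alpha})$. The powers of $\rho$ cancel, and $\int H\,d\nu\lesssim R^{\alpha+\epsilon}$, as required.

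\subsubsection*{Related ideas}
Splitting the $TT^*$ kernel by distance comes from the Stein--Tomas argument \cite{To}. Ortiz \cite{Or}, following \cite{W1}, used the concentration of this kernel near the light cone for $n=2$, $\alpha=1$, together with bounds for circle tangencies. Energy estimates on light cones were used by Tao \cite[Lemma 13.1]{Ta}, for transversal waves and in combination with wave packets, in place of a counting argument in \cite{W2}. The step from $u$ to $H$ is in the spirit of Konyagin's bound for sums of unit vectors among any three of which two are orthogonal (see \cite{Al}). For odd $n$, Rakesh and Yuan \cite{RY} obtained isometries for light cone traces, closely related to Lemma \ref{flux}, by means of the Radon transform.

\subsubsection*{Organization of the paper}
Section \ref{sec:cone} contains the estimate for $H$. Theorems \ref{dyadic} and \ref{wave} are deduced from it in Section \ref{sec:TT}. Beyond basic real analysis we quote only the asymptotics of the Fourier transform of the sphere and, in the easy range $\alpha>n$, the estimate \eqref{stri}.

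\section{Estimates on light cones}\label{sec:cone}

From now on $n\ge3$. We write $z=(x,t)$ and $z_0=(x_0,t_0)$, and $\nabla$ is the gradient in $x$. The Fourier transform is normalized to be unitary. Implicit constants depend only on $n$, the exponents and $\epsilon$.

\begin{defn}
A unit wave is a function $u=e^{itD}f$ such that $\|f\|_2\le1$ and $\widehat f$ is smooth and supported in $\{1/4\le|\xi|\le4\}$. For $R\ge1$, $\fM_\alpha(R)$ is the set of positive Borel measures $\nu$ on $\R^{n+1}$ with support of diameter at most $R$ such that
\[
\nu(B(z,r))\le r^\alpha\quad\text{for all } z\in\R^{n+1},\ r\ge1 .
\]
\end{defn}

A unit wave $u$ satisfies $|u|\lesssim1$, and each space-time derivative $\partial^\beta u$ is $4^{|\beta|}$ times a unit wave. By Sobolev embedding, for $2\le q<\infty$,
\begin{equation}\label{sobolev}
|u(z)|^q\lesssim\sum_{|\beta|\le n+1}\int_{B(z,1)}|\partial^\beta u|^q .
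\end{equation}
The main estimate of this section concerns the weight
\[
k(x,t)=\frac1{1+(|t|-|x|)^2}.
\]

\begin{theorem}\label{conemass}
Let $1\le\alpha\le n$, $\nu\in\fM_\alpha(R)$, and let $u$ be a unit wave. Set
\[
H(z_0)=\int k(z-z_0)|u(z)|^2d\nu(z).
\]
Then, for $1\le p\le\infty$ and $0<\epsilon\le1$,
\begin{equation}\label{Hbound}
\|H\|_{L^p(d\nu)}\lesssim R^\epsilon\Big(R^{\frac\alpha p}+R^{\frac{\alpha-n+2}2+\frac{\alpha+1}{2p}}\Big).
\end{equation}
\end{theorem}

\subsubsection*{The energy identity and its dual}
For a smooth solution $w$ of the wave equation let $e[w]=|\partial_tw|^2+|\nabla w|^2$. Since $\partial_te[w]=2\operatorname{Re}\dv(\overline{\partial_tw}\,\nabla w)$, the divergence theorem gives, for $t>0$,
\begin{equation}\label{energy}
\frac d{dt}\int_{|x|<t}e[w]\,dx=\int_{|x|=t}\Big|\nabla w+\frac x{|x|}\partial_tw\Big|^2dS .
\end{equation}
The right side is nonnegative. By translation and time reversal we obtain finite speed of propagation:
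\begin{equation}\label{speed}
\int_{B(x,r)}e[w](y,t)\,dy\le\int_{B(x,r+|t-t'|)}e[w](y,t')\,dy .
\end{equation}

For a Schwartz function $f$, the trace of $e^{itD}f$ on the cone $t=|x|$ is
\[
\cC f(x)=(2\pi)^{-n/2}\int e^{i(x\cdot\xi+|x||\xi|)}\widehat f(\xi)\,d\xi .
\]
It is bounded, Lipschitz, and smooth away from the origin. Because the phase is symmetric in $x$ and $\xi$, the energy identity yields two estimates for $\cC$.

\begin{lemma}\label{flux}
Let $f$ be a Schwartz function. Then
\begin{equation}\label{flux1}
\|\nabla\cC f\|_2\le\sqrt2\,\|\nabla f\|_2 .
\end{equation}
If $f$ vanishes near the origin, then also
\begin{equation}\label{flux2}
\big\||x|^{-1}\cC f\big\|_2\le\sqrt2\,\big\||x|^{-1}f\big\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For $w=e^{itD}f$ the right side of \eqref{energy} is $\int_{|x|=t}|\nabla\cC f|^2dS$, while $\int_{\R^n}e[w]\,dx=2\|\nabla f\|_2^2$ at all times. Integration in $t$ gives \eqref{flux1}.

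If $f$ vanishes near the origin, then $h=xf/|x|^2$ is a Schwartz vector field with $f=x\cdot h$, so $\widehat f=i\dv\widehat h$. Let $\widehat g\in C_c^\infty(\R^n\setminus\{0\})$. By the symmetry of the phase and integration by parts,
\[
\int\cC f\;\widehat g\,dx=\int\widehat f\;\cC g\,d\xi=-i\int\widehat h\cdot\nabla\cC g\,d\xi .
\]
By \eqref{flux1}, the modulus of this is at most
\[
\sqrt2\,\|h\|_2\|\nabla g\|_2=\sqrt2\,\big\||x|^{-1}f\big\|_2\,\big\||x|\widehat g\big\|_2 .
\]
The functions $|x|\widehat g$ are dense in $L^2$, and \eqref{flux2} follows.
\end{proof}

\subsubsection*{Decomposition by distance to the vertex}
Let $\rho$ run over the numbers $1,2,4,\dots$ not exceeding $\sqrt R$, and let $\rho_*$ be the largest of them. Put $\Omega_1=\R^n$, and $\Omega_\rho=B(0,2R/\rho)$ for $\rho\ge2$.

\begin{lemma}\label{trace}
Let $\gamma>0$ and $R\ge1$. Let $m$ be a measure on $\R^n$ which vanishes outside $B(0,2R)$ and satisfies $m(B(y,r))\le r^{n-2+\gamma}$ for all $y$ and all $r>0$. Then, for every Schwartz function $f$,
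\[
\int|\cC f|^2dm\lesssim\log(2R)\sum_\rho\rho^\gamma\int_{\Omega_\rho}\big(|f|^2+|\nabla f|^2\big)\,dy .
\]
\end{lemma}

\begin{proof}
We first prove a standard trace inequality. Let $A_rF(x)$ be the mean of $|F|$ over $B(x,r)$. For $r\le R$, the Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int(A_rF)^2dm\lesssim r^{-n}\int|F(y)|^2m(B(y,r))\,dy\le r^{\gamma-2}\|F\|_{L^2(B(0,3R))}^2 .
\]
If $v$ is Lipschitz, averaging $|v(x)|\le|v(x+\rho y)|+\int_0^\rho|\nabla v(x+ry)|\,dr$ over $|y|<1$ shows that $|v|\le A_\rho v+\int_0^\rho A_r(\nabla v)\,dr$. Since $\gamma>0$, it follows that
\begin{equation}\label{poincare}
\|v\|_{L^2(dm)}\lesssim\rho^{\gamma/2}\big(\rho^{-1}\|v\|_{L^2(B(0,3R))}+\|\nabla v\|_2\big).
\end{equation}

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Set $\chi_1=1$, $\chi_{2\rho_*}=0$, and $\chi_\rho(y)=\chi(\rho y/R)$ for $2\le\rho\le\rho_*$. Then
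\[
f=\sum_\rho f_\rho,\qquad f_\rho=(\chi_\rho-\chi_{2\rho})f,\qquad \|f_\rho\|_{H^1}\lesssim\|f\|_{H^1(\Omega_\rho)} .
\]
We claim that
\begin{equation}\label{L2cone}
\|\cC f_\rho\|_{L^2(B(0,3R))}\lesssim\rho\,\|f_\rho\|_{H^1}.
\end{equation}
If $\rho<\rho_*$, then $f_\rho$ vanishes on $B(0,R/(2\rho))$, and \eqref{L2cone} follows from \eqref{flux2}. If $\rho=\rho_*$, let $w=e^{itD}f_\rho$. For $|x|<3R$, Sobolev embedding on the time interval $[|x|,|x|+1]$ gives
\[
|\cC f_\rho(x)|^2\lesssim\int_0^{4R}\big(|w(x,t)|^2+|\partial_tw(x,t)|^2\big)\,dt .
\]
Integrating in $x$ we get the bound $CR\|f_\rho\|_{H^1}^2$. This proves \eqref{L2cone}, as $R\le4\rho_*^2$.

Now \eqref{poincare}, \eqref{L2cone} and \eqref{flux1} give $\|\cC f_\rho\|_{L^2(dm)}\lesssim\rho^{\gamma/2}\|f\|_{H^1(\Omega_\rho)}$. Sum over the $O(\log(2R))$ values of $\rho$ and apply the Cauchy--Schwarz inequality.
\end{proof}

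\begin{proof}[Proof of Theorem \ref{conemass}]
Since $k(z)\sim k(z')$ when $|z-z'|\le1$, \eqref{sobolev} gives
\[
H(z_0)\lesssim\sum_{|\beta|\le n+1}\int k(z-z_0)|\partial^\beta u(z)|^2\,\nu(B(z,1))\,dz .
\]
Each $\partial^\beta u$ is a bounded multiple of a unit wave, so it suffices to estimate the term $\beta=0$, which we call $H_0$. We use $k(x,t)\le\sum_\pm(1+(t\mp|x|)^2)^{-1}$ and substitute $z=\zeta(x):=z_0+(x,\tau\pm|x|)$, with $(x,\tau)\in\R^n\times\R$. This gives
\begin{equation}\label{slice}
H_0(z_0)\le\sum_\pm\int_\R\Big(\int|u(\zeta(x))|^2dm(x)\Big)\frac{d\tau}{1+\tau^2},
\end{equation}
where $dm(x)=\nu(B(\zeta(x),1))\,dx$. Both $\zeta$ and $m$ depend on $z_0$, $\tau$ and the sign.

Let $z_0\in\supp\nu$ and $\gamma=\max\{\alpha-n+2,\epsilon\}\in(0,2]$. Then $m$ vanishes outside $B(0,2R)$. For fixed $z$, the set $\{x\in B(y,r):|\zeta(x)-z|<1\}$ has measure $O(\min\{r,1\}^n)$, and it is empty unless $|z-\zeta(y)|<2r+1$. Hence
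\[
m(B(y,r))\lesssim\min\{r,1\}^n(1+r)^\alpha\lesssim r^{n-2+\gamma}\qquad(r>0),
\]
so Lemma \ref{trace} applies to a fixed multiple of $m$. With $h=u(x_0+\cdot\,,t_0+\tau)$, the function $|u\circ\zeta|$ equals $|\cC h|$ or $|\cC\bar h|$, according to the sign. Put
\[
\mathbf e=e[u]+e[D^{-1}u].
\]
Then $|u|^2+|\nabla u|^2\le\mathbf e$, because $\partial_tD^{-1}u=iu$, and $\int\mathbf e(y,t)\,dy\lesssim1$ for all $t$. By \eqref{slice} and Lemma \ref{trace},
\begin{equation}\label{pointwise}
H_0(z_0)\lesssim\log(2R)\sum_\rho\rho^\gamma\int_\R E_{\rho,\tau}(z_0)\frac{d\tau}{1+\tau^2},
\end{equation}
where
\[
E_{\rho,\tau}(z_0)=\int_{x_0+\Omega_\rho}\mathbf e(y,t_0+\tau)\,dy\lesssim1 .
\]

We next show that, uniformly in $\tau$,
\begin{equation}\label{average}
\int E_{\rho,\tau}\,d\nu\lesssim\rho\,(R/\rho)^\alpha .
\end{equation}
For $\rho=1$ this holds because $\nu$ has mass $O(R^\alpha)$. For $\rho\ge2$, cover $\supp\nu$ by $\rho$ slabs $\R^n\times I$ with $|I|=R/\rho\ge1$, and pick $t_I\in I$. If $t_0\in I$, then \eqref{speed} gives $E_{\rho,\tau}(z_0)\le\int_{B(x_0,3R/\rho)}\mathbf e(y,t_I+\tau)\,dy$. Therefore
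\[
\int_{\R^n\times I}E_{\rho,\tau}\,d\nu\le\int\mathbf e(y,t_I+\tau)\,\nu\big(B(y,3R/\rho)\times I\big)\,dy\lesssim(R/\rho)^\alpha ,
\]
and summing over $I$ proves \eqref{average}.

It follows that $\|E_{\rho,\tau}\|_{L^p(d\nu)}\lesssim(R^\alpha\rho^{1-\alpha})^{1/p}$. We insert this in \eqref{pointwise} by Minkowski's inequality. A power of $\rho$ attains its maximum on $[1,\sqrt R]$ at an endpoint, so
\[
\|H_0\|_{L^p(d\nu)}\lesssim\log^2(2R)\Big(R^{\frac\alpha p}+R^{\frac\gamma2+\frac{\alpha+1}{2p}}\Big).
\]
If $\gamma=\alpha-n+2$, this gives \eqref{Hbound}. If $\gamma=\epsilon$, the second term is at most $R^{\frac\epsilon2+\frac\alpha p}$ since $\alpha\ge1$, and \eqref{Hbound} follows again.
\end{proof}

\section{Proof of Theorem \ref{dyadic}: The $TT^*$ argument}\label{sec:TT}

The argument is the same in all dimensions $n\ge3$. For $2\le q\le\infty$ let
\[
\kappa=\kappa(\alpha,q)=\begin{cases}
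0,&\text{if }0<\alpha\le1,\\[2pt]
\max\{0,\ \frac{\alpha+1}{2q}-\frac{n-1}4,\ \frac\alpha q-\frac{2\alpha+n-1}8\},&\text{if }1\le\alpha\le n,\\[2pt]
\max\{0,\ \frac{n+1}{2q}-\frac{n-1}4\},&\text{if }n<\alpha\le n+1.
\end{cases}
\]
The first two lines agree at $\alpha=1$. The range of $s$ below is that of \cite[Theorem 3.1]{CHL}.

\begin{theorem}\label{general}
Let $n\ge3$, $0<\alpha\le n+1$ and $2\le q\le\infty$. For $\mu$, $R$ and $f$ as in Theorem \ref{dyadic}, the estimate \eqref{frac} holds whenever $s>\frac n2-\frac\alpha q+\kappa(\alpha,q)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dyadic}]
Let $n=3$ and $q\ge2$. Adding $\frac32-\frac\alpha q$ to any entry in the definition of $\kappa$ produces an entry in the corresponding line of \eqref{exponent}, so Theorem \ref{general} applies. The case $q<2$ follows from the case $q=2$ by H\"older's inequality, since $\mu(\R^{n+1})\lesssim\langle\mu\rangle_\alpha$.
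\end{proof}

\subsubsection*{Splitting of the kernel}
Fix $a\in C_c^\infty((1/4,4))$ with $0\le a\le1$ and $a=1$ on $[1/2,2]$. Define
\[
Uf=e^{itD}a(D)f,\qquad\Lambda(R)=\sup_{\nu\in\fM_\alpha(R)}\|U\|_{L^2\to L^q(d\nu)} .
\]
Since $|Uf|\lesssim\|f\|_2$, we have $\Lambda(R)\lesssim R^{\alpha/q}$. The operator $UU^*$ has kernel $K(z-z_0)$, where $K(z)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|)}a(|\xi|)^2d\xi$. It obeys the well-known bound
\begin{equation}\label{kernel}
|K(z)|\lesssim(1+|z|)^{-\frac{n-1}2}k(z).
\end{equation}
Indeed, by stationary phase (see \cite[\S1.2]{So}),
\[
\int_{\mathbb S^{n-1}}e^{ix\cdot\omega}d\omega=\sum_\pm e^{\pm i|x|}b_\pm(|x|),\qquad|b_\pm^{(j)}(r)|\le C_j(1+r)^{-\frac{n-1}2-j}.
\]
Integration by parts in $|\xi|$ then gives $|K(z)|\le C_M(1+|x|)^{-\frac{n-1}2}(1+||t|-|x||)^{-M}$ for every $M$. This implies \eqref{kernel}, because $1+|z|\lesssim(1+|x|)(1+||t|-|x||)$.

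\begin{lemma}\label{recursion}
Let $1\le\alpha\le n$, $2\le q\le4$, $0<\epsilon\le1$ and $A>1$. Put $C_0=(2\cdot3^{n+1})^{1/2}$. There is a constant $C_A$, independent of $R$, such that
\[
\Lambda(R)\le\max\{C_0\Lambda(R/A),\ C_AR^{\kappa+\epsilon}\}\quad\text{for all }R\ge A .
\]
\end{lemma}

\begin{proof}
Let $\nu\in\fM_\alpha(R)$ and let $f$ be a Schwartz function with $\|f\|_2=1$, so that $u=Uf$ is a unit wave. Put $N=\|u\|_{L^q(d\nu)}$, which we may assume is positive, and $G=|u|^{q-2}u$. Partition $\R^{n+1}$ into a grid of half-open cubes $Q$ of diameter $r=R/A$, and let $G_Q=G\mathbf 1_Q$. Since $N^q=\langle f,U^*G\rangle$,
\[
N^{2q}\le\|U^*G\|_2^2\le\sum_{Q,Q'}|\langle U^*G_Q,U^*G_{Q'}\rangle|=I+II ,
\]
where $I$ is the sum over pairs whose closures meet, and $II$ is the rest.

The restriction of $\nu$ to $Q$ belongs to $\fM_\alpha(r)$, so by duality $\|U^*G_Q\|_2\le\Lambda(r)\|G_Q\|_{L^{q'}(d\nu)}$. As $q'\le2$ and $\|G\|_{L^{q'}(d\nu)}=N^{q-1}$, we get
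\[
I\le3^{n+1}\sum_Q\|U^*G_Q\|_2^2\le3^{n+1}\Lambda(r)^2N^{2q-2}.
\]

The cubes paired in $II$ are at distance $\gtrsim r$. By \eqref{kernel},
\[
II\lesssim r^{-\frac{n-1}2}\iint k(z-z_0)|u(z)|^{q-1}|u(z_0)|^{q-1}d\nu(z)d\nu(z_0).
\]
We apply $2(XY)^{q-1}\le X^2Y^{2q-4}+Y^2X^{2q-4}$, the evenness of $k$, and H\"older's inequality with $\frac1p=\frac4q-1\in[0,1]$. This gives
\[
II\lesssim r^{-\frac{n-1}2}\int|u|^{2q-4}H\,d\nu\le r^{-\frac{n-1}2}N^{2q-4}\|H\|_{L^p(d\nu)} .
\]
For this $p$ the exponents in Theorem \ref{conemass} satisfy
\begin{align*}
\frac\alpha p-\frac{n-1}2&=4\Big(\frac\alpha q-\frac{2\alpha+n-1}8\Big)\le4\kappa,\\
\frac{\alpha-n+2}2+\frac{\alpha+1}{2p}-\frac{n-1}2&=4\Big(\frac{\alpha+1}{2q}-\frac{n-1}4\Big)\le4\kappa .
\end{align*}
Adding the bounds for $I$ and $II$ and dividing by $N^{2q-4}$, we obtain
\[
N^4\le3^{n+1}\Lambda(R/A)^2N^2+CA^{\frac{n-1}2}R^{4\kappa+\epsilon}.
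\]
One of the two terms on the right is at least $N^4/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $\langle\mu\rangle_\alpha=1$. The measure $\nu(E)=R^\alpha\mu(R^{-1}E)$ belongs to $\fM_\alpha(R)$, and $e^{itD}f(x)=U[f(\cdot/R)](Rx,Rt)$. Hence
\[
\|e^{itD}f\|_{L^q(d\mu)}\le R^{\frac n2-\frac\alpha q}\Lambda(R)\|f\|_2 ,
\]
and it suffices to prove, for $0<\epsilon\le1$, that
\begin{equation}\label{goal}
\Lambda(R)\lesssim R^{\kappa+\epsilon}.
\end{equation}

Let $1\le\alpha\le n$ and $2\le q\le4$. Take $A=C_0^{1/\epsilon}$ in Lemma \ref{recursion}. Since $\kappa\ge0$, the function $\lambda(R)=R^{-\kappa-\epsilon}\Lambda(R)$ satisfies $\lambda(R)\le\max\{\lambda(R/A),C_A\}$ for $R\ge A$. It is bounded on $[1,A]$, and therefore on $[1,\infty)$. This is \eqref{goal}. Moreover $\kappa(\alpha,4)=0$, because $\alpha\le n$ and $n\ge3$. So the case $q>4$ follows from the case $q=4$ and the bound $|Uf|\lesssim\|f\|_2$.

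If $\alpha<1$, then $\fM_\alpha(R)\subset\fM_1(R)$, and \eqref{goal} follows from the case $\alpha=1$.

Finally let $\alpha>n$. For a unit wave $u$ and $q<\infty$, \eqref{sobolev} and $\nu(B(z,1))\le1$ give
\[
\|u\|_{L^q(d\nu)}\lesssim\sum_{|\beta|\le n+1}\|\partial^\beta u\|_{L^q(\R^n\times J)}
\]
for an interval $J$ of length $3R$. The right side is $O(R^{1/2})$ for $q=2$ by Plancherel's theorem, and $O(1)$ for $q=\frac{2(n+1)}{n-1}$ by \eqref{stri}. Together with $|u|\lesssim1$ and H\"older's inequality, this yields $\Lambda(R)\lesssim R^\kappa$ for $2\le q\le\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
After cutting $\mu$ into boundedly many pieces, we may assume that its support has diameter at most $1$. We have $u=\cos(tD)f+D^{-1}\sin(tD)g$. Take a Littlewood--Paley decomposition $1=\sum_{j\ge0}P_j$ in $x$, where $P_0$ localizes to $|\xi|\le2$ and $P_j$ to $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Since $|\xi|^{-1}$ is locally square integrable,
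\[
|P_0u|\lesssim\int_{|\xi|\le2}\big(|\widehat f|+|\xi|^{-1}|\widehat g|\big)\,d\xi\lesssim\|f\|_{H^s}+\|g\|_{H^{s-1}} .
\]
As $\mu(\R^{n+1})\lesssim\langle\mu\rangle_\alpha$, the term $P_0u$ satisfies \eqref{fstri}.

Choose $s'<s$ which still satisfies \eqref{scon}. By reflecting $\mu$ in time, we see that Theorem \ref{dyadic} also holds for $e^{-itD}$. So, for $j\ge1$,
\begin{align*}
\|P_ju\|_{L^q(d\mu)}&\lesssim\langle\mu\rangle_\alpha^{1/q}\,2^{js'}\big(\|P_jf\|_2+2^{-j}\|P_jg\|_2\big)\\
&\lesssim\langle\mu\rangle_\alpha^{1/q}\,2^{j(s'-s)}\big(\|f\|_{H^s}+\|g\|_{H^{s-1}}\big).
\end{align*}
Summation over $j$ gives \eqref{fstri}.
\end{proof}

\end{document}
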